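# The Ramsey numbers of fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fan $F_n$ consists of $n$ triangles sharing one vertex. We determine the Ramsey number $R(F_m,F_n)$ exactly for all but finitely many pairs $(m,n)$. In particular, we determine $R(F_n)$ for all large $n$, which was previously known only asymptotically. The proof goes through a stability theorem that is uniform in the ratio $m/n$.

## 1. Introduction

Let $R(F_m,F_n)$ be the least $N$ such that every red–blue colouring of the edges of $K_N$ contains a red $F_m$ or a blue $F_n$, and let $R(F_n)=R(F_n,F_n)$.

Li and Rousseau [5] proved $4n+1\le R(F_n)\le 8n-2$. The upper bound was lowered to $6n$ by Lin and Li [6], to $11n/2+6$ by Chen, Yu and Zhao [1], and to $31n/6+15$ by Dvořák and Metrebian [4]. DeBiasio and Wimbish [2] proved $(3+\sqrt3)n-8<R(F_n)\le(5+o(1))n$. Most recently, Mi and Wang [7] proved $R(F_n)=(3+\sqrt3+o(1))n$.

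Off the diagonal, Zhang, Broersma and Chen [8] showed that $R(F_m,F_n)=4m+1$ once $m$ exceeds a quadratic function of $n$. Lower bounds for comparable $m$ and $n$ appear in [1, 9]. The star–fan construction of [2] gives, for $m\ge n\ge2$,
$$R(F_m,F_n)>f(m,n)-8,\qquad\text{where } f(m,n)=3m+\sqrt{m^2+2n^2}.$$
We know of no matching upper bound for any fixed ratio $m/n>1$.

We determine the exact value.

**Theorem 1.** *There is $m_0$ such that the following holds for all $m\ge m_0$ and $1\le n\le m$. Put $k=n-1$, let $s$ be the largest integer with $2s(m+s)\le k^2$, and put $r=k^2-2s(m+s)$. Then*
$$R(F_m,F_n)=4m+2s+1+\varepsilon,$$
*where $\varepsilon=1$ if*
$$r\ge\max\bigl\{2m+3s+1-k,\ \min\{2m+s-1,\ 2k+2s\}\bigr\},$$
*and $\varepsilon=0$ otherwise.*

In particular, $R(F_m,F_n)$ is within $1$ of $3m+\sqrt{m^2+2(n-1)^2}$. On the diagonal, with $s=\lfloor(\sqrt{3n^2-4n+2}-n)/2\rfloor$ and $n$ large,
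$$R(F_n)=\begin{cases}4n+2s+2&\text{if }(n-1)^2-2s(n+s)\ge 2n+s-1,\\ 4n+2s+1&\text{otherwise.}\end{cases}$$
We do not compute $m_0$.

**Credit for methods.** Our constructions refine that of [2]. The covering of cliques in Lemma 4 comes from [1, 4], and the use of the Gallai–Edmonds decomposition in both neighbourhoods of a vertex comes from [2]. For $m=n$, the dichotomy in Section 3 and the two-clique count in Section 4 appear in [7]. The only results we quote are König's theorem and the Gallai–Edmonds theorem.

### Notation

A colouring is *good* if it has no red $F_m$ and no blue $F_n$. We write $N_R,N_B,d_R,d_B$ for red and blue neighbourhoods and degrees. A matching is *near-perfect* if it misses at most one vertex. In a good colouring, a subset of $N_R(v)$ with a near-perfect red matching has at most $2m-1$ vertices.

For a colouring of $K_N$ put
$$k=n-1,\qquad \sigma=N-4m,\qquad g=k-\sigma,\qquad h=2m-g,\qquad c=h-k.$$
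Then
$$2kg-\sigma c=2k^2-2m\sigma-\sigma^2.\tag{1}$$
If $\sigma=2s$, then $kg-sc=r$. If $\sigma=2s+1$, then $c$ is odd, and we put
$$\Lambda=kg-(s+1)c=r+k-2m-3s-1.$$
Then $\Lambda+c=r-k-s$, and $\Lambda\le k+s$ by the maximality of $s$. In these terms,
$$\varepsilon=1\iff \Lambda\ge0\ \text{ and }\ (\Lambda\ge g-1\ \text{ or }\ \Lambda+c\ge k+s).\tag{2}$$
If $\Lambda\geq0$ and $\Lambda+c<k+s$, then $2m<3k$, and so $k,s,g,c$ all have order $m$.

For the upper bound we consider sequences of colourings with $M=\max\{m,n\}\to\infty$, passing to subsequences freely. We write $a\lesssim b$ for $a\le b+o(M)$ and $a\approx b$ for $|a-b|=o(M)$. "Almost" means "with $o(M)$ exceptions". Estimates stated for all vertices are uniform.

**Theorem 2 (stability).** *Consider good colourings of $K_N$ with $\max\{f(m,n),f(n,m)\}\lesssim N\le5M$. After possibly exchanging the colours, together with $m$ and $n$, the following hold.*

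- *We have $n\lesssim m$ and $N\approx f(m,n)$, and all red degrees are $\lesssim2m$.*
- *There are a partition $V_1\cup V_2$ of the vertices with $|V_i|\approx N/2$ and red cliques $A_i\subseteq V_i$ with $|A_i|\approx h$, such that every vertex of $V_i$ is blue to almost all of $A_{3-i}$.*

## 2. The lower bound

We use the following fact. Given degrees at most $|X|$ for the vertices of $Y$, there is a bipartite graph between $X$ and $Y$ with these degrees in which the degrees in $X$ differ by at most one. To see this, assign neighbours in $X$ cyclically.

Each construction has four parts $X_1,X_2,Y_1,Y_2$, and we write $Y=Y_1\cup Y_2$. The sets $X_i$ are red cliques. Except where stated, $X_i$ is blue to all of $X_{3-i}\cup Y_{3-i}$. Every vertex of $X_i\cup Y_i$ will have at most $k$ blue neighbours outside the red clique $X_{3-i}$. This excludes a blue $F_n$.

**Construction 1: $N=4m+2s$.** Here $g=k-2s\ge0$. Take $|X_i|=h$ and $|Y_i|=g+s=k-s$. Let the blue graph $H$ on $Y$ consist of $r\le(k-s)^2$ edges between $Y_1$ and $Y_2$.

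Give each $y\in Y_i$ exactly $c+d_H(y)\le h$ red neighbours in $X_i$. These numbers sum to $c(g+s)+r=hg$, so we can give every $x\in X_i$ exactly $g$ red neighbours in $Y_i$. Every vertex of $X_i\cup Y_i$ now has red degree $2m-1$ and exactly $k$ blue neighbours outside $X_{3-i}$. The colouring is good.

**Construction 2: $N=4m+2s+1$, when $\Lambda\ge\max\{0,g-1\}$ and $\Lambda+c<k+s$.** Take $|X_i|=h$, $|Y_1|=g+s+1$ and $|Y_2|=g+s$. Fix $x_0\in X_2$, $y_0\in Y_1$ and $Z\subseteq Y_2$ with $|Z|=g-1$.

Let the blue graph $H$ on $Y$ have $(c-1)/2$ edges inside $Y_2$ and $\Lambda$ edges between $Y_1$ and $Y_2$, including all edges from $y_0$ to $Z$. There are only $O(m)$ edges, so we can keep all degrees below $k$.

Again give each $y\in Y_i$ exactly $c+d_H(y)$ red neighbours in $X_i$. These numbers sum to $hg$ for $i=1$ and to $hg-1$ for $i=2$. We can therefore arrange that $N_R(x_0)\cap Y_2=Z$ and that every other $x\in X_i$ has $g$ red neighbours in $Y_i$. Finally, colour $x_0y_0$ red.

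Every vertex of $X_i\cup Y_i$ has $k$ blue neighbours outside $X_{3-i}$. All red degrees are $2m-1$, except that $d_R(y_0)=2m$. Since $x_0$ is isolated in the red graph on $N_R(y_0)$, the colouring is good.

**Construction 3: $N=4m+2s+1$, when $\Lambda\ge0$ and $\Lambda+c\ge k+s$.** Here $k^2+k>2m$, so $k$ is large. Let $b\ge0$ be the least integer with
$$L:=(k+s)b-s(2m+s)\ge0.$$
Then $L<k+s$, and $b\le k-s-2$ because $r\ge2k+2s$. Take $|X_1|=h$, $|Y_1|=k-s$, $|X_2|=2m+s-b$ and $|Y_2|=b$.

Colour $\lfloor L/2\rfloor$ edges inside $Y_2$ blue, and all other edges inside $Y$ red. There is room for these edges: if $s=0$ then $L=0$, and if $s\ge1$ then $k^2<8sm$, so $b>k/8$.

Add blue edges between $X_i$ and $Y_i$, spread evenly over $X_i$, so that every $y\in Y_i$ has $k$ blue neighbours in $X_i\cup Y_i$. The remaining edges between $X_i$ and $Y_i$ are red. Since $k(k-s)=(s+1)h+\Lambda$ and $0\le\Lambda\le h$, each vertex of $X_1$ receives $s+1$ or $s+2$ blue edges. Each vertex of $X_2$ receives $s$, except that one vertex receives $s+1$ if $L$ is odd. In that case, recolour red one edge from this vertex to $Y_1$.

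Since $b\le k-s-2$, all red degrees are at most $2m-1$, and every vertex of $X_i\cup Y_i$ has at most $k$ blue neighbours outside $X_{3-i}$.

By (2), these constructions prove the lower bound in Theorem 1.

## 3. Finding vertices of small degree

In this section and the next we assume the hypothesis of Theorem 2. It is symmetric in the colours, so we do not assume $m\ge n$. Put
$$\delta=m-n,\qquad \rho_v=d_R(v)-2m,\qquad \beta_v=d_B(v)-2n,$$
$$E=\rho_v+\beta_v=N-1-2m-2n,\qquad \theta=0.19M.$$
From $\sqrt{a^2+2b^2}\ge(a+2b)/\sqrt3$ and $N\gtrsim4M$ we get, for large $M$,
$$3E\ge2M+2|\delta|+\theta,\qquad E\gtrsim2|\delta|.\tag{3}$$
In particular $E\ge0.73M$. Let $\Delta=m+n+D$ be the largest degree in either colour. Then $D\ge E/2$, and every vertex satisfies
$$E-D\le\rho_v+\delta\le D,\qquad E-D\le\beta_v-\delta\le D.\tag{4}$$

The first lemma is an off-diagonal form of [4, Lemma 2.3].

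**Lemma 3.** *If a good colouring has a red clique $A$ and a disjoint blue clique $B$, each of order $\kappa$, then $3\kappa\le2m+2n+2$.*

*Proof.* Suppose not. Let $a$ be the largest red degree from a vertex of $A$ into $B$, attained at $x$. Let $b$ be the largest blue degree from a vertex of $B$ into $A$. As $a+b\ge\kappa$, we have $a>2m-\kappa$ or $b>2n-\kappa$.

Assume the former. A red matching between $N_R(x)\cap B$ and $A-x$ has at most $2m-\kappa$ edges, since the rest of $A-x$ can be paired up. By König's theorem, there are a nonempty $U\subseteq N_R(x)\cap B$ and a set $A'\subseteq A$, completely joined in blue, with
$$|A'|\ge2\kappa-2m-1+a-|U|>2n-\kappa.$$
The same matching bound in blue, at a vertex of $U$, gives $|U|-1\le2n-\kappa$. Hence $b\ge|A'|>\max\{a,\,2n-\kappa\}$. The symmetric argument now gives $a>b$, a contradiction. ∎

### The structure of a neighbourhood

By the Gallai–Edmonds theorem [3, Theorem 2.2.3], every graph $G$ has a vertex set $S$ such that all components $C$ of $G-S$ are odd and the matching number is
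$$\nu(G)=|S|+\sum_C\frac{|C|-1}2.\tag{5}$$
The number of these components is $|G|-2\nu(G)+|S|$.

If $\rho_v>0$, apply this to the red graph on $N_R(v)$ to obtain $S_v$. Let $I_v$ contain one vertex from each component of order at most $\sqrt M$. If $\rho_v\le0$, put $S_v=I_v=\emptyset$. In both cases put $s_v=|S_v|$ and $\hat I_v=N_R(v)\setminus S_v$. The following properties are immediate.

**(N1)** We have $s_v\le m$ and $|I_v|\ge s_v+\rho_v-O(\sqrt M)$. Hence $|I_v|+|\hat I_v|\gtrsim2m+2\rho_v$.

**(N2)** The set $I_v$ is a blue clique. Each vertex of $I_v$ is blue to almost all of $\hat I_v$. Each vertex of $\hat I_v$ is blue to all but at most one vertex of $I_v$.

**(N3)** If $U$ is almost contained in $N_R(v)\setminus I_v$, then $|U|+s_v\lesssim2m$.

Define $T_v,t_v,J_v,\hat J_v$ in the same way from the blue graph on $N_B(v)$. They satisfy (N1)–(N3) with the colours exchanged and with $n,\beta_v$ in place of $m,\rho_v$. In particular, $J_v$ is a red clique.

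Say that $x\in J_v$ **rises** if $I_x\cap\hat J_v\ne\emptyset$. In that case $\rho_x>0$. A vertex of the intersection is red to almost all of $J_v$ and blue to almost all of $\hat I_x$, so $J_v$ is almost contained in $S_x$. Also $\rho_x\gtrsim|\hat J_v|-2m$ by (N2). Together with (N1) and (N3), this gives a dichotomy.

**(N4)** If $x\in J_v$ rises, then $J_v$ is almost contained in $S_x$ and $|I_x|\gtrsim2(\beta_v-\delta)$. If it does not rise, then $s_x\lesssim2m-|\hat J_v|$.

Rising for $x\in I_v$ is defined symmetrically.

**Lemma 4.** *Let $A$ be a nonempty red clique with $\rho_x\ge M^{3/4}$ for all $x\in A$. There are $x_1,\dots,x_q\in A$, with $q=O(M^{1/4})$ and $\rho_{x_1}\ge\dots\ge\rho_{x_q}$, and disjoint blue cliques $K_i\subseteq I_{x_i}$ with $|K_i|\ge|I_{x_i}|-1$, such that*
$$\sum_i s_{x_i}\gtrsim|A|\qquad\text{and}\qquad K_1,\dots,K_{q-1}\subseteq N_B(x_q).$$

*Suppose also that every $x\in A$ has $s_x\lesssim\tau$ and $\rho_x\ge\lambda=\Omega(M)$, and is blue to almost all of a fixed, possibly empty, blue clique $K$. Then some bounded integer $p\ge0$ satisfies*
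$$p\tau\gtrsim|A|-\tau,\qquad |K|+|A|-\tau+p\lambda\lesssim2n.\tag{6}$$

*Proof.* As long as possible, choose $x_i$ with $\rho_{x_i}$ largest in $A\setminus\bigcup_{j<i}(S_{x_j}\cup\{x_j\})$. The red clique $A\setminus(S_{x_i}\cup\{x_i\})$ lies in one red component of $\hat I_{x_i}$. Delete the representative of that component, if there is one, from $I_{x_i}$ to get $K_i$.

Then $K_i$ is red to $x_i$ and blue to all later $x_j$, so the $K_i$ are disjoint. Each has order $\Omega(M^{3/4})$, which bounds $q$. The sets $S_{x_i}\cup\{x_i\}$ cover $A$. This proves the first part.

In the second part $q$ is bounded. Put $p=q-1$, so that $\sum_{i\le p}s_{x_i}\gtrsim|A|-\tau$. The blue cliques $K,K_1,\dots,K_p$ are almost disjoint and almost contained in $N_B(x_q)$. Their total order is therefore $\lesssim2n$. ∎

**Lemma 5.** *Suppose that $d_R(v)\approx\Delta$ and that $y\in I_v$ rises. Then no $x\in J_y$ that lies in $\hat I_v$ rises.*

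*Proof.* Suppose such an $x$ rises. By (N1), (N2) and (N4),
$$|I_v|+|\hat I_v|\gtrsim2n+2D,\qquad t_y\gtrsim|I_v|\gtrsim2D-\beta_y,\qquad m\ge s_x\gtrsim|J_y|\gtrsim t_y+\beta_y\gtrsim2D.\tag{7}$$
Let $B=I_x\cap\hat I_v\cap\hat J_y$. The set $\hat I_v\cap\hat J_y$ has order $\gtrsim|\hat I_v|-t_y$ and is almost contained in $N_R(x)$. So (N3) gives
$$|B|\gtrsim|\hat I_v|-t_y+s_x-2m.$$
By (7) and (4), this is $\gtrsim2D+2\beta_y-2\delta-m\ge2E-m$. Thus $B\neq\emptyset$.

We have $|I_x|\gtrsim2D+\rho_x\ge3E/2-\delta\ge n+\theta/2$, so no vertex of $I_x$ rises. The sets $I_v$ and $\hat I_x$ are almost disjoint, because $x$ is blue to almost all of $I_v$. Each $z\in B$ is blue to almost all of both sets, and $J_z$ almost avoids both. By (N3),
$$t_z\lesssim\tau:=2n-|I_v|-|\hat I_x|.$$
Using $|\hat I_x|=2m+\rho_x-s_x$ and (7), we get
$$0\lesssim\tau\lesssim2n-m-2D+\beta_y-\rho_x,\qquad |B|-\tau\gtrsim2D-t_y+\rho_x\gtrsim2D-m+\beta_y+\rho_x.\tag{8}$$

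Every vertex $z$ has $\beta_z\ge\lambda:=E-D+\delta$. By (3) and $2D\lesssim m$, we have $\lambda\gtrsim0.23M$. Apply (6), with the colours exchanged, to $B$ and the red clique $J_y$. This gives $p$ with
$$p\tau\gtrsim|B|-\tau,\qquad 2D+\rho_x+\beta_y+p\lambda\lesssim2m.\tag{9}$$
We now use (4) and $D\ge E/2$.

- If $p\le1$, then (8) and (9) give $4D+2\rho_x\lesssim2n$. Hence $3E\lesssim2m$.
- If $p=2$, they give $6D+3\rho_x-\beta_y\lesssim4n-m$. Adding the second inequality of (9) gives $8D+4\rho_x+2\lambda\lesssim4n+m$. Hence $7E\lesssim3m+2n$.
- If $p\ge3$, then (9) gives $2E+0.69M\lesssim2m$.

Each conclusion contradicts $E\ge0.73M$. ∎

The next lemma is the main step. Put
$$E'=E-\delta,\qquad \mu=\max\{0,E'-D\}.$$
By (4), $\rho_x>0$ implies $\rho_x\ge\mu$. If $\mu>0$, then every vertex has $\rho_x\ge\mu$ and $\beta_x\ge\mu+2\delta$.

**Lemma 6.** *In each of the following cases, some $x\in J_w$ has $\rho_x<M^{3/4}$.*

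*(a) $J_w\neq\emptyset$, no vertex of $J_w$ rises, and $\beta_w-\delta\gtrsim\min\{D,E'\}$.*

*(b) $d_R(v)\approx\Delta$ and $w\in I_v$ rises.*

*Proof.* Suppose not. Write $A=J_w$ and $\hat A=\hat J_w$.

**Step 1: a family of blue cliques.** In case (a), put $d=E'-\mu=\min\{D,E'\}$. Apply Lemma 4 to $A$, and put $p=q-1$, $x=x_q$, $Z_i=S_{x_i}$ and $\rho=\rho_{x_1}$.

In case (b), put
$$d=\beta_w-\delta,\qquad \rho=2D-\beta_w,\qquad K_1=I_v,\qquad Z_1=N_B(w)\setminus\hat I_v.$$
Then $|K_1|\gtrsim|Z_1|+\rho$ and $|A|\gtrsim|K_1|+\beta_w\gtrsim|Z_1|+2D$. By (4), $d\le D$ and $2d+\rho\ge D+E'$. Apply Lemma 4 to $A\setminus Z_1$, in which no vertex rises by Lemma 5. Call the resulting vertices $x_2,\dots,x_p,x$. For $2\le i\le p$, let $K_i$ be the clique belonging to $x_i$ and put $Z_i=S_{x_i}$. Delete $o(M)$ vertices from $K_1$ so that it is blue to all of $x_2,\dots,x_p,x$.

In both cases $K_1,\dots,K_p$ are disjoint blue cliques in $N_B(x)$. Each vertex of $K_i$ is blue to almost all of $\hat A\setminus Z_i$. Put $z_i=|Z_i|$. Then $\sum z_i+s_x\gtrsim|A|$. By the choices above, (N1) and (N4),
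$$|A|+|\hat A|\gtrsim2m+2d,\qquad 2d+\rho+\mu\ge2E',\qquad |A|-z_i\gtrsim2d,\qquad \sum z_i\gtrsim2d.\tag{10}$$

The last inequality forces $p\ge2$. Indeed, in case (a) we have $z_i\lesssim2m-|\hat A|\lesssim m-d$, while $3d\gtrsim3E/2\ge m+\theta/2$. In case (b) we have $z_1+\rho\lesssim|K_1|\lesssim n$, while $2d+\rho\ge3E/2-\delta\ge n+\theta/2$.

Put $W=K_1\cup\dots\cup K_p$ and $L=|W|+\beta_x$. The errors in (N1) sum to $O(M^{3/4})$, and $\rho_{x_2}\ge\rho_x$. So $|W|\gtrsim\sum z_i+\rho+\rho_x$, and therefore
$$L\gtrsim\sum z_i+\rho+E,\qquad L+\mu\gtrsim2E'+E\ge2M+\theta.\tag{11}$$
The four sets $W,I_x,J_x,\hat A$ are almost disjoint. For $K_1$ in case (b), this uses that $K_1$ is almost contained in $T_w$. Since $|I_x|+|J_x|\gtrsim s_x+E$,
$$|W|+|I_x|+|J_x|+|\hat A|\gtrsim|A|+|\hat A|+\rho+\mu+E\gtrsim2m+2E'+E.\tag{12}$$

**Step 2: some vertex of $J_x$ rises.** As there is no blue $F_n$ centred at $x$, we have $|W|\lesssim2n$, that is, $\beta_x\gtrsim L-2n$. We also have
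$$L+\beta_x\gtrsim2M+\theta.\tag{13}$$
If $\mu=0$, this follows from (11) and the preceding bound. If $\mu>0$, then $\beta_x\ge\mu+2\delta$ gives $L+\beta_x\gtrsim3E$. It follows that $2\beta_x\gtrsim\theta$, so $J_x\neq\emptyset$.

Suppose no $y\in J_x$ rises, and put $\tau=2m-|\hat J_x|$. Then $0\le s_y\lesssim\tau$ for all $y\in J_x$. The set
$$U=J_x\cup(W\setminus T_x)\subseteq\hat J_x$$
has order $\gtrsim L$, because $|J_x\cap W|\le p$. So (11) gives $\mu\gtrsim\tau+3E-2\delta-2m$. By (3), both $\mu$ and $\mu+\delta$ are $\gtrsim\tau+\theta$. In particular $\mu>0$, and
$$|J_x|-\tau\gtrsim2(\beta_x-\delta)\ge2(\mu+\delta)\gtrsim2(\tau+\theta).$$
Applying (6) to $J_x$ gives a bounded integer $\ell\ge0$ with
$$(\ell-2)\tau\gtrsim2\theta,\qquad (\ell+2)(\tau+\theta)\lesssim2n.$$
Hence $\ell\ge3$ and
$$2n\gtrsim\frac{\ell(\ell+2)}{\ell-2}\,\theta\ge11\theta=2.09M,$$
a contradiction.

**Step 3: a large blue clique inside $W$.** Fix a rising $y\in J_x$, and put
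$$W'=(W\setminus T_x)\cap\hat I_y,\qquad P=W'\cap I_y,\qquad Q=W'\cup I_y,\qquad \Gamma=|Q\cup\hat A|.$$
The set $U$ is almost contained in $N_R(y)$, and $J_x$ is almost contained in $S_y$. Hence $|W'|\gtrsim L-s_y$, and
$$|P|+|Q|=|W'|+|I_y|\gtrsim L+\mu\gtrsim2M+\theta.\tag{14}$$
Since $s_y\gtrsim|J_x|\gtrsim\beta_x$, inequality (13) gives
$$|P|\ge|W'|+|I_y|-|\hat I_y|\gtrsim L+s_y-2m\gtrsim\theta.$$
The set $Q$ is a union of $o(M)$ blue cliques, so it almost avoids every red clique. Consequently
$$\Gamma\gtrsim|Q|+|A|,\qquad \Gamma\gtrsim|W'|+|\hat A|.\tag{15}$$

**Step 4.** We claim that there is an index $j$ such that, for every $u\in P$,
$$J_u\text{ almost avoids }\hat A\setminus Z_j,\qquad \Gamma-z_j+\min\{t_u,\mu\}\lesssim2n.\tag{16}$$

Let $u\in P\cap K_i$. It is blue to almost all of $Q\cup(\hat A\setminus Z_i)$. By (N3) and (14), $t_u\lesssim2n-|Q|\lesssim|P|-\theta$. So $\hat J_u$ meets $P$, and hence meets some $K_j$. Choose $j=i$ if possible.

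A vertex of $K_j\cap\hat J_u$ is red to almost all of $J_u$ and blue to almost all of $\hat A\setminus Z_j$. This proves the first assertion of (16). Applying (N3) to $Q\cup(\hat A\setminus(Z_i\cup Z_j))$ gives
$$\Gamma-|Z_i\cup Z_j|+t_u\lesssim2n.$$
If $j=i$, this proves the second assertion. If $j\ne i$, then $K_i-u\subseteq T_u$, so $t_u\gtrsim|K_i|\gtrsim z_i+\mu$, and it follows again. (In case (b), note that $\rho\ge D-\delta\ge\rho_x\ge\mu$ by (4).)

It remains to show that $j$ does not depend on $u$. Adding the two bounds in (15), and using (14), (11) and (10), gives
$$2\Gamma\gtrsim L+\mu+2m+2d\gtrsim\sum z_i+2E'+E+2m=\sum z_i+3E+2n.$$
If two different indices satisfied $\Gamma-z_j\lesssim2n$, we would get $3E\lesssim2n$, contrary to (3). This proves the claim.

**Step 5: counting vertices.** First,
$$\Gamma-z_j\gtrsim3E'-2\mu.$$
In case (a), this follows from $\Gamma-z_j\gtrsim|Q|+2d$ and $|Q|\gtrsim(L+\mu)/2\gtrsim E'$. In case (b), the second bound in (15) gives $\Gamma\gtrsim(L-m)+(m+d)$. Hence $\Gamma-z_j\gtrsim\rho+E+d=2D+E'\ge3E'-2\mu$.

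Put $\xi=\min\{\mu,\max_{u\in P}t_u\}$. By (16), $2\mu\gtrsim3E'-2n+\xi$. By (3), this implies $\mu>0$, so $\mu=E'-D$. The number $\lambda=E-D-|\delta|$ therefore satisfies
$$2\lambda\gtrsim3E-2|\delta|-m-n+\xi\ge\theta+\xi.\tag{17}$$
Also $\lambda\le\mu$, $\lambda\le d$, and $\beta_u\ge\lambda$ for every vertex $u$.

By (14)–(16) and (10),
$$|P|\gtrsim L+\mu-2n+2d+\xi.$$
The two bounds in (11) now give
$$|P|\gtrsim z_j+\theta+\xi,\qquad |P|\gtrsim\theta+2\lambda\gtrsim2\theta.\tag{18}$$

Apply Lemma 4, with the colours exchanged, to $P$. We obtain a bounded number of vertices $u_1,\dots,u_q\in P$ with $\sum t_{u_i}\gtrsim|P|$, and disjoint red cliques inside the sets $J_{u_i}$ of total order $\gtrsim|P|+q\lambda$.

We claim that $\xi+q\lambda\gtrsim2\theta$. If some $t_{u_i}\ge\lambda$, then $\xi\ge\lambda$, and (17) gives $\lambda\gtrsim\theta$. Otherwise $q\lambda\gtrsim|P|\gtrsim2\theta$.

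The new red cliques almost avoid $W\cup I_x$, which is a union of $o(M)$ blue cliques. They almost avoid $\hat A\setminus Z_j$ by (16). They almost avoid $J_x$, because each $u_i$ lies in $\hat J_x$ and so is red to almost all of $J_x$. By (12) and (18),
$$N\gtrsim2m+2E'+E-z_j+|P|+q\lambda\gtrsim2m+2E'+E+3\theta.$$
Since $N\approx2m+2n+E$, this says $2m\gtrsim2E+3\theta\ge2.03M$, a contradiction. ∎

Call a vertex $v$ *light* if $d_R(v)\lesssim2m$.

**Lemma 7.** *After possibly exchanging the colours, there is a light vertex. Moreover, for every light $v$, no vertex of $J_v$ rises and $J_v$ contains a light vertex.*

*Proof.* Choose $v$ and name the colours so that $d_B(v)=\Delta$. If $J_v=\emptyset$, then $\Delta\lesssim2n$, so $N\lesssim4n$. This forces $m=o(n)$, $d_R(v)\approx\Delta$ and $I_v\neq\emptyset$, and we exchange the colours. So we may assume $d_B(v)\approx\Delta$ and $J_v\ne\emptyset$.

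If no vertex of $J_v$ rises, then $|\hat J_v|\lesssim2m$, so $|J_v|\gtrsim2D$, and Lemma 6(a) gives a light vertex. Otherwise exchange the colours and use (N4) and Lemma 6(b). In either case we obtain a light vertex and a red clique of order $\gtrsim2D$.

Now let $v$ be any light vertex. Then $\beta_v\gtrsim E$, so $J_v\ne\emptyset$ and $D\gtrsim E'$. If a vertex of $J_v$ rose, (N4) would give a blue clique of order $\gtrsim2E'$. This contradicts Lemma 3, because $6E'\ge2m+2n+2\theta$ by (3). So Lemma 6(a) applies to $J_v$. ∎

## 4. Proof of Theorem 2

From (3), and from $\sqrt{a^2+2b^2}\ge a/\sqrt2+b$ respectively, we have
$$c-2g\gtrsim\theta,\qquad h-2g\gtrsim m+0.1M.\tag{19}$$

Let $v_1$ be any light vertex and let $v_2\in J_{v_1}$ be light. By (N2), $\hat J_{v_1}$ and $\hat J_{v_2}$ are almost disjoint. Delete their common vertices to obtain disjoint sets $\hat A_i\subseteq\hat J_{v_i}$, and put
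$$A_i=J_{v_i}\cap\hat A_i,\qquad a_i=|A_i|,\qquad \tau_i=2m-|\hat A_i|.$$
By (N1), $a_i+|\hat A_i|\gtrsim2h$. No vertex of $A_i$ rises, so
$$0\lesssim\tau_i\lesssim g,\qquad a_i\gtrsim h-g+\tau_i.\tag{20}$$
Each $x\in A_i$ has $\lesssim\tau_i$ red neighbours outside $\hat A_i\cup I_x$. In particular, it has $\lesssim\tau_i$ red neighbours in $A_{3-i}$. Each vertex of $I_x$ has $\lesssim s_x\lesssim\tau_i$ red neighbours in $A_i$.

Let $Y$ be the set of vertices outside $\hat A_1\cup\hat A_2$. For $z\in Y$, put $b_i=d_B(z,A_i)$. We claim that there is a blue matching of size $\min\{b_1,b_2\}$ between $N_B(z)\cap A_1$ and $N_B(z)\cap A_2$.

If not, König's theorem gives nonempty subsets of these two sets, completely joined in red, of total order more than $\max\{b_1,b_2\}$. Then $b_1+b_2\lesssim2(\tau_1+\tau_2)$. But $b_1+b_2\gtrsim a_1+a_2-2m$, since there is no red $F_m$ centred at $z$. By (20) we get $h-2g\lesssim m$, contrary to (19).

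Thus $\phi(z):=k-\min\{b_1,b_2\}$ is nonnegative. Moreover, if $z$ lies in a blue clique $I\subseteq Y$, then $\phi(z)\ge|I|/2-1$.

Partition $Y$ into $Y_1$ and $Y_2$ according to an index attaining the minimum, and put $V_i=\hat A_i\cup Y_i$. A vertex $z\in Y_i$ has $a_i-k+\phi(z)\gtrsim\tau_i+\theta$ red neighbours in $A_i$. So it lies in no $I_x$ with $x\in A_i$. Counting red edges between $A_i$ and $Y_i$ gives
$$|Y_i|(a_i-k)+\sum_{z\in Y_i}\phi(z)\le a_i\tau_i+o(M^2).$$
With (20), this yields
$$|V_i|-2m+\frac{\sum_{z\in Y_i}\phi(z)}{a_i-k}\lesssim\frac{k\tau_i}{c-g+\tau_i}=\frac{kg}{c}-\frac{k(c-g)(g-\tau_i)}{c(c-g+\tau_i)}.$$

By (1) and $N\gtrsim f(m,n)$, we have $kg/c\lesssim\sigma/2$. On the other hand, $\sum_i(|V_i|-2m)=\sigma$. So all these inequalities are asymptotically tight:
$$\frac{kg}c\approx\frac\sigma2,\qquad |V_i|\approx\frac N2,\qquad \sum_{z\in Y}\phi(z)=o(M^2),\qquad k(g-\tau_i)=o(M^2).\tag{21}$$

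The first relation gives $N\approx f(m,n)$, and then $N\gtrsim f(n,m)$ gives $n\lesssim m$. Since $0\lesssim g-\tau_i\lesssim k$, the last relation gives $\tau_i\approx g$. Hence $a_i\approx|\hat A_i|\approx h$.

The third relation now shows that every blue clique has order $o(M)$. By (N1), every vertex is light. Since $v_1$ was an arbitrary light vertex, $|J_v|\approx h$ for every $v$.

Finally, fix any vertex $v$. By (19), $3h>N$, so $J_v$ meets $A_1$ or $A_2$, say $A_1$. A common vertex is light, so $|A_1\setminus J_v|\approx|J_v\setminus A_1|\lesssim g$. Each vertex of $J_v$ therefore has $\lesssim g$ blue neighbours in $A_1$, and in particular is not in $A_2$. So almost all vertices $z\in J_v\setminus A_1$ lie in $Y$ and have $\phi(z)\gtrsim k-g=\sigma$.

If $|J_v\setminus A_1|=\Omega(M)$, then $g$, $k$ and $\sigma\approx2kg/c$ are all $\Omega(M)$, and this contradicts (21). Hence $v$ is blue to almost all of $A_1$.

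So every vertex is blue to almost all of $A_1$ or almost all of $A_2$. A vertex of $V_i$ has $\lesssim k$ blue neighbours in $A_i$, so for it this clique must be $A_{3-i}$. ∎

## 5. From stability to an exact inequality

Take the structure given by Theorem 2, and write $|V_i|=2m+\sigma_i$ with $\sigma_1\ge\sigma_2$. Since $\sigma\approx\sqrt{m^2+2n^2}-m$ and $n\lesssim m$,
$$c\gtrsim k-\sigma/2+0.09m.\tag{22}$$
Let $H_i$ be the blue graph on $V_i$. For $u\in V_i$, let $d(u)$ be its degree in $H_i$ and put $C_u=N_R(u)\cap V_{3-i}$.

**Lemma 8.** *For every $u\in V_i$ we have $d(u)+\nu(H_{3-i}-C_u)\le k$.*

*Proof.* Otherwise choose some disjoint edges of $H_{3-i}-C_u$ and some neighbours of $u$ in $H_i$, making $k+1$ objects in all. Each chosen edge uses at most one vertex of $A_{3-i}$. Each chosen neighbour has $h-o(m)>k+1$ common blue neighbours with $u$ in $A_{3-i}$. We can therefore complete a blue $F_n$ greedily. ∎

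**Lemma 9.** *We have $\nu(H_i)\le k-\sigma_{3-i}=g+\sigma_i$.*

*Proof.* We treat $i=1$; the other case is the same. Suppose the bound fails, and take a matching $\mathcal M$ in $H_1$ with $\max\{0,k-\sigma_2+1\}$ edges. By (22), $|V(\mathcal M)|<|A_2|$. Take a maximum red matching between $V(\mathcal M)$ and $A_2$, and let $x\in A_2$ be unmatched.

Put $j=|C_x\cap V(\mathcal M)|$. By maximality, all these $j$ vertices are matched into $A_2-x$. The vertex $x$ has $\lesssim g$ red neighbours outside $A_2$, and by Lemma 8 every vertex of $V_2$ has $\gtrsim c$ red neighbours in $A_2$. By (19), we can extend these $j$ edges by matching the red neighbours of $x$ in $V_2\setminus A_2$ greedily into $A_2-x$.

So $N_R(x)\cap(V_2\cup V(\mathcal M))$ has a near-perfect red matching, and hence at most $2m-1$ vertices. This says $d(x)\ge\sigma_2+j$. But $\nu(H_1-C_x)\ge k-\sigma_2+1-j$, contradicting Lemma 8. ∎

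Apply (5) to $H_i$. From now on, let $Y_i$ be the deleted set, let $X_i=V_i\setminus Y_i$, and let $e_i=\sum_C(|C|-1)/2$. By Lemma 9 there is an integer $j_i\ge0$ with
$$|Y_i|=g+\sigma_i-e_i-j_i,\qquad |X_i|=h+e_i+j_i.$$
The graph $H_i[X_i]$ has at least $h-e_i=\Omega(m)$ components, so one of them has bounded order. The red degree of a vertex in that component gives $|X_i|\lesssim2m$, and so $e_i\lesssim g$.

Let $X_i^0$ be the set of isolated vertices of $H_i[X_i]$. It is a red clique, it is red to all the rest of $X_i$, and
$$|X_i^0|\ge|X_i|-3e_i=h+j_i-2e_i\gtrsim1.1m.$$

A vertex $u\in X_i^0$ has $\lesssim g-e_i$ red neighbours in $Y_i$. Each of these has at least $c-2e_i$ red neighbours in $X_i^0$. By (19), we can match them greedily into $X_i^0-u$. We can then match $X_i\setminus X_i^0$ into what remains, since $d_R(u)\lesssim2m$. Thus $N_R(u)\cap V_i$ has a near-perfect red matching, which gives
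$$d_B(u,Y_i)\ge\sigma_i\qquad(u\in X_i^0).\tag{23}$$

Suppose $\sigma_i\ge0$. Counting blue edges between $X_i^0$ and $Y_i$ gives $\sigma_i|X_i^0|\le k|Y_i|$. Hence
$$\sigma_i(c+j_i-2e_i)\le k(g-e_i-j_i).$$
By (19), $c+j_i-2e_i>\max\{0,\,2(g-e_i-j_i)\}$, so $2\sigma_i\le k$. Rearranging,
$$\Lambda_i:=kg-\sigma_ic\ \ge\ j_i(k+\sigma_i)+e_i(k-2\sigma_i)\ \ge\ 0.\tag{24}$$

### The upper bound in Theorem 1

Suppose there are good colourings with $m\ge n$, $m\to\infty$ and $N=4m+2s+1+\varepsilon$. Then
$$N>3m+\sqrt{m^2+2k^2}-1,$$
so Theorem 2 applies.

If Theorem 2 exchanges the colours and $m>n$, then (24) and (1), with $m$ and $n$ exchanged, give
$$N\le3n+\sqrt{n^2+2(m-1)^2}\le3m+\sqrt{m^2+2k^2}-(3-\sqrt2)(m-n),$$
a contradiction. So we may assume that the colours are not exchanged.

If $\varepsilon=1$, then $\sigma=2s+2$ and $\sigma_1\ge s+1$. Now (24) and (1) give $2(s+1)(m+s+1)\le k^2$, contradicting the definition of $s$.

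So $\varepsilon=0$ and $\sigma=2s+1$. By (24), $\Lambda\ge0$. By (2), $\Lambda\le g-2$ and $\Lambda+c\le k+s-1$. As $\Lambda<c$, inequality (24) forces $\sigma_1=s+1$ and $\sigma_2=s$. Thus
$$0\le\Lambda_1\le g-2,\qquad \Lambda_2=\Lambda_1+c\le k+s-1.\tag{25}$$
It remains to exclude this case.

## 6. The parity obstruction

Assume (25). Recall that $k,s,g,c$ now have order $m$, and that $k=g+2s+1$. We will find a spanning $(2m-1)$-regular subgraph. This is impossible, because $N$ is odd.

**Step 1: each $X_i$ is a red clique of order $h$.** By (24) and (25), $e_1=j_1=j_2=0$ and $e_2=O(1)$. Counting blue edges between $X_i$ and $Y_i$ gives the identity
$$\Lambda_i-e_i(k+\sigma_i)=\sum_{y\in Y_i}\bigl(k-d_B(y,X_i)\bigr)+\sum_{x\in X_i}\bigl(d_B(x,Y_i)-\sigma_i\bigr).\tag{26}$$
By Lemma 8 and (23), all terms on the right are nonnegative, except possibly the $O(1)$ terms with $x\in X_2\setminus X_2^0$. Those terms are $\gtrsim0$, because red degrees are $\lesssim2m$.

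Let $Y^*$ be the set of vertices in $Y_1$ with $k$ blue neighbours in $X_1$. By (26), $|Y^*|\ge|Y_1|-\Lambda_1>s$. By Lemma 8, each $y\in Y^*$ is red to an end of every edge $vv'$ of $H_2$. Also $d(v)\gtrsim s+|C_v|$ for $v\in V_2$, by the bound on red degrees. Hence
$$d(v)+d(v')\gtrsim3s\qquad\text{for every edge }vv'\text{ of }H_2.\tag{27}$$

If $e_2\ge1$, the left side of (26) is negative for $i=2$. Applying (27) to an edge inside $X_2$ shows that the right side is $\gtrsim s$. So $e_2=0$.

**Step 2: every vertex of $V_{3-i}$ has at most $k$ blue neighbours outside $X_i$.** We first show that each $v\in Y_i$ has $\Omega(m)$ blue neighbours in $X_i$. For $i=1$, it has at least $k-\Lambda_1>2s$.

For $i=2$, put $b=d_B(v,X_2)$. Since $\nu(H_2)=|Y_2|$, the set $Y_2-v$ is not a vertex cover of $H_2$. So $v$ has a blue neighbour $v'\in X_2$. Each blue neighbour of $v$ in $Y_2$ contributes at least $1$ to (26). By (27),
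$$k+s>\Lambda_2\ge(k-b)+(d(v)-b)+(d(v')-s)\gtrsim k+2s-2b.$$
Hence $b\gtrsim s/2$.

By (26), all but $O(1)$ vertices of $Y_i$ have at least $k-s/2$ blue neighbours in $X_i$. A vertex of $A_i$ has degree at most $|V_i\setminus A_i|\approx k-s$ in $H_i$. So $|A_i\cap Y_i|=O(1)$, and $X_i$ almost equals $A_i$.

Thus every $u\in V_{3-i}$ is blue to almost all of $X_i$. As $|Y_i|\le k-s$, we can match $Y_i$ greedily in blue into $X_i\setminus C_u$, treating the $O(1)$ exceptional vertices first. So $\nu(H_i-C_u)\ge|Y_i\setminus C_u|$, and Lemma 8 completes this step.

Put $Y=Y_1\cup Y_2$, so that $|Y|=k+g$. By Step 2, every vertex of $X_1\cup X_2$ has at least $g$ red neighbours in $Y$, and no vertex of $Y^*$ has a blue neighbour in $Y$. Also (26) gives
$$\Lambda_i\ge\sum_{y\in Y_i}d_B(y,Y)+\sum_{x\in X_i}\bigl(g-d_R(x,Y_i)\bigr),\tag{28}$$
where all terms are nonnegative.

**Step 3: the red neighbourhoods of vertices of $Y$.** Fix $y\in Y_i$, and put $P=N_R(y)\cap X_i$ and $Q=N_R(y)\cap Y$. By Step 2,
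$$|P|+|Q|\ge N-1-h-k=2m-1.$$
We claim that there is a red edge between $P$ and $Q\cap Y_i$.

Suppose first that $Q\cap Y_i=\emptyset$. Then (28) gives $\Lambda_i\ge2(|Y_i|-1)$, so $i=2$ by (25). Put $t=g-s$. Then
$$4s+2t-2\le\Lambda_2\le k+s-1=4s+t,$$
so $t\le2$. Also $c=\Lambda_2-\Lambda_1\ge k-1$, so $\Lambda_2=kg-sc\le kt+s$. Since $\Lambda_2\ge2(|Y_2|-1)>s$, we get $t\in\{1,2\}$, and hence $4s\le\Lambda_2\le4s+t$. But $k=3s+t+1$, so
$$\Lambda_2\equiv kg\equiv t(t+1)\pmod s.$$
This is impossible for large $s$.

So $Q\cap Y_i\ne\emptyset$. Suppose it sends no red edge to $P$. Then $|P|\le k$ by Lemma 8. Put $\ell=d_B(y,Y_i)$. By Step 2, $|P|\ge c+\ell$.

By (26), there are at least $g|P|-O(m)$ red edges between $P$ and $Y_i$. They all end at $y$ or at one of its $\ell$ blue neighbours in $Y_i$. By (26) again, these vertices send at most $c\ell+O(m)$ red edges to $X_i$. Thus $g|P|\le c(|P|-c)+O(m)$. Since $kg=sc+O(m)$, we obtain
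$$c^2\le(c-g)k+O(m)=c(k-s)+O(m).$$
This contradicts (22) and proves the claim.

Let $y'\in Q\cap Y_i$ be an end of such a red edge. After deleting at most two vertices, $Q$ still has a near-perfect red matching. Indeed, by (28) there are only $O(m)$ blue edges in $Y$. A maximal red matching outside $Y^*$ therefore leaves $O(\sqrt m)$ vertices. These can be matched into $Y^*$, and the rest of $Y^*\cap Q$ can be paired up.

Since $P$ is a red clique, it follows that $P\cup Q$ has a near-perfect red matching. So does $(P\cup Q)-z$ for every $z\in Q-y'$. In each case we use the edge at $y'$ when both parts have odd order. As there is no red $F_m$ centred at $y$, we conclude:

- **(i)** $|P|+|Q|=2m-1$.
- **(ii)** If $x\in X_{3-i}$ is red to $y$, then $x$ and $y$ have no common red neighbour in $Y_{3-i}$ and at most one in $Y_i$.

**Step 4: there are no red edges between $X_i$ and $Y_{3-i}$.** Suppose $x\in X_1$ is red to $y\in Y_2$. By (ii), every red neighbour of $x$ in $Y_1$ is blue to $y$. Then (28) gives
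$$\Lambda_1\ge d_R(x,Y_1)+\bigl(g-d_R(x,Y_1)\bigr)=g,$$
contrary to (25).

Suppose $x\in X_2$ has $j\ge1$ red neighbours in $Y_1$. By (ii), each of them is blue to at least $j-2$ of the others. So $j(j-2)\le\Lambda_1$, and in particular $j<g$. The vertex $x$ has at least $g-j$ red neighbours in $Y_2$, and by (ii) these are blue to all $j$ vertices. Hence
$$\Lambda_1\ge j(g-j)\ge g-1,$$
again contrary to (25).

**Conclusion.** Delete all edges between $X_1$ and $X_2$ from the red graph. By (i) and Step 4, every vertex of $Y$ has degree $2m-1$. By Steps 2 and 4, every $x\in X_i$ has at least $g$ red neighbours in $Y_i$, and by (23) it has at most $g$. So its degree is $h-1+g=2m-1$.

We have found a $(2m-1)$-regular graph on $4m+2s+1$ vertices, which is impossible. This completes the proof of Theorem 1. ∎

## References

1. G. Chen, X. Yu and Y. Zhao, *Improved bounds on the Ramsey number of fans*, European J. Combin. (2021); arXiv:2007.00152.
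2. L. DeBiasio and T. Wimbish, *On the Ramsey numbers of fans and stars*, arXiv:2603.27110.
3. R. Diestel, *Graph Theory*, Springer.
4. V. Dvořák and H. Metrebian, *A new upper bound for the Ramsey number of fans*, European J. Combin. (2023); arXiv:2109.07935.
5. Y. Li and C. C. Rousseau, *Fan-complete graph Ramsey numbers*, J. Graph Theory 23 (1996), 413–420.
6. Q. Lin and Y. Li, *On Ramsey numbers of fans*, Discrete Appl. Math. (2009).
7. S. Mi and Y. Wang, *The asymptotic diagonal Ramsey number of fans*, arXiv:2612.12879.
8. Y. Zhang, H. Broersma and Y. Chen, *A note on Ramsey numbers for fans*, Bull. Aust. Math. Soc. (2015).
9. Y. Zhang and Y. Chen, *New bounds for Ramsey numbers involving graphs with a center*, arXiv:2604.13850.
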